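\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newcommand{\hH}{\hat{\mathbf{H}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Degrees of Freedom of the $K$ User $M\times N$ MIMO Interference Channel with Imperfect Channel Knowledge and $M\ge N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the total degrees of freedom of the time-varying $K$ user MIMO Gaussian interference channel with $M$ antennas per transmitter and $N\le M$ antennas per receiver, when the transmitters know the channel up to an error of variance $\mathrm{SNR}^{-\alpha}$. The answer is explicit and holds for every $K\ge3$, every ratio $M/N\ge 1$ and every $\alpha\in[0,1]$. Gou and Jafar's theorem for these channels is the case of an integer ratio and $\alpha=1$. Superposing a common message on interference alignment gives a value linear in $\alpha$, and this is not always optimal. For each pair $(M,N)$ it fails for at most one $K$, and there a scheme that staggers the receivers across power levels meets the outerbound. For example, the 3 user MISO channel with two antennas per transmitter has $1+\alpha+\frac13\min(\alpha,1-\alpha)$ degrees of freedom.
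\end{abstract}

\section{Introduction}
Building on \cite{CJ}, Gou and Jafar \cite{GJ} found the degrees of freedom of the $K$ user $M\times N$ interference channel when $R=\max(M,N)/\min(M,N)$ is an integer and channel knowledge is perfect. The value is $K\min(M,N)$ for $K\le R$ and $\frac{R}{R+1}K\min(M,N)$ for $K>R$. Later work treated other ratios. The value $\frac{KMN}{M+N}$ is always achievable, and it is optimal for $K\ge (M+N)/\gcd(M,N)$ \cite{GMK}. With spatial extensions allowed, the case $K=3$ is solved in \cite{WGJ} and the range $\frac MN+\frac NM\ge K-1$ in \cite{LY}. The optimality of $\frac{KMN}{M+N}$ in most of the remaining range is conjectured, and partly proved, in \cite{WSJ}.

Less is known when the channel state information at the transmitters (CSIT) has error variance $\mathrm{SNR}^{-\alpha}$. Alignment needs only $\alpha=1$, and it retains a fraction of its gain for smaller $\alpha$ \cite{KV,EH}. Rate splitting \cite{YKGY} fills the unused power levels with a common message. The aligned image sets argument of \cite{DJ} gives tight outerbounds for the MISO broadcast channel, for the two user interference channel \cite{DJ2}, and for $K$ users at $\alpha=0$ \cite{DJK}. The lack of tight outerbounds for $K$ user interference channels with imperfect CSIT is noted in \cite{HC}.

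\subsection{Motivating Example}
Take $K=3$, $M=2$, $N=1$, the channel that motivates \cite{GJ}. It has 2 degrees of freedom with perfect CSIT and 1 at $\alpha=0$. At $\alpha=\frac12$ rate splitting gives $\frac32$. One can do better.

Let $\rho$ be the SNR. Use three time slots, and let every symbol carry $\frac12$ degree of freedom. In slot $l$ the two users other than $l$ each send a private symbol at power $\rho^{1/2}$, zero forced at the other's receiver. One of them also sends a symbol $e_l$ at power $\rho$, zero forced at Receiver $l$. One more symbol $c$ is repeated at power $\rho$ in all three slots. Receiver $k$ decodes $c$ in slot $k$. In each slot $l\ne k$ it removes $c$, decodes and removes $e_l$, and then decodes its private symbol. Ten symbols are delivered in three slots, for $\frac53$ degrees of freedom. We will see that this is optimal.

\subsection{Overview of Results}
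Throughout, $K\ge3$ and $Q=M/N\ge1$. Let
\[
z_0=0,\quad z_1=1,\quad z_{i+1}=(K-1)z_i-z_{i-1},\qquad \omega_i=\frac{z_{i+1}}{z_{i+1}+z_i}.
\]
The ratios $z_{i+1}/z_i$ decrease from $\infty$ to the larger root of $Q+1/Q=K-1$. Define
\begin{align}
\eta_1&=\begin{cases}\dfrac{KMN}{M+N},& Q+\dfrac1Q\le K-1,\\[2mm]
K\min\{\omega_iN,\ (1-\omega_{i+1})M\},& \dfrac{z_{i+2}}{z_{i+1}}\le Q<\dfrac{z_{i+1}}{z_i},\quad i\ge0,\end{cases}\label{eta1}\\
\eta_2&=\begin{cases}\frac NK+(K-1)\min\left\{N,\frac{M+N}{K}\right\},&K\ge4,\\[1mm]
\min\left\{\frac N3,\frac{2M-N}6\right\}+\min\left\{2N,\frac{2(M+N)}3,\frac{8M}7\right\},&K=3.\end{cases}
\end{align}
In both cases of \eqref{eta1}, $\eta_1\ge KMN/(M+N)$. We show that the total number of degrees of freedom equals
\begin{equation}\label{main}
\eta^*(\alpha)=(1-\alpha)N+\alpha\eta_1+\min(\alpha,1-\alpha)\,(\eta_2-\eta_1)^+ .
\end{equation}
The first two terms are what rate splitting achieves, and $\eta_1$ is the value with perfect CSIT. So for $M\ge N$ both the integer ratio and the perfect CSIT hypotheses of \cite{GJ} are removed, with no condition on the number of users. The case $M<N$ is not settled here.

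Section III gives the outerbound. Its main step shows that each receiver can benefit from alignment only in a window of power levels of width $\alpha$. The window may move with the receiver and with time, and we bound all placements at once. Section IV gives the matching innerbound.

Several tools are borrowed. The collision estimate follows \cite{DJ}. The passage from dimensions to entropies is a Brascamp--Lieb inequality \cite{BCCT,AJN}. The linear algebra uses dimension counting \cite{Sch,BCT} and reflection functors \cite{BGP}; a similar division into balanced and split configurations appears in \cite{Sun} for distributed computation. The scheme uses matching of channel states \cite{NGJV}, monomial signaling \cite{CJ,NNW}, and messages decoded by only some receivers \cite{HC}.

\section{System Model}
Receiver $k$ observes
\[
Y_k(t)=\sum_{j=1}^K\big(\hH^{[kj]}(t)+\rho^{-\alpha/2}\Delta^{[kj]}(t)\big)X_j(t)+Z_k(t),
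\]
where $X_j(t)\in\C^M$, $Y_k(t)\in\C^N$, and $Z_k(t)$ is white Gaussian noise of unit variance. The entries of the estimates $\hH$ are i.i.d.\ over links and time, with a bounded continuous (atomless) distribution. The entries of $\Delta$ are i.i.d., independent of $\hH$, and bounded, and they have a bounded density on $\C$. Neither law depends on $\rho$.

Transmitter $j$ forms its codeword from its own message and the whole sequence $\hH$. The messages are independent and the total average power is $\rho$. The receivers know $\hH$ and $\Delta$. With $C_\Sigma$ the sum capacity, the total number of degrees of freedom is $\eta(\alpha)=\lim_{\rho\to\infty}C_\Sigma(\rho)/\log\rho$. At $\alpha=1$ our proofs do not use the density of $\Delta$, so they include the model $\Delta=0$ of \cite{GJ}.

Write $X=(X_1,\dots,X_K)$ and $I_k=\sum_{j\ne k}\hH^{[kj]}X_j$. For subspaces $U_j\subset\C^M$ and a set $W$ of receivers, write
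\[
x_j=\dim U_j,\quad \theta=\sum_jx_j,\quad y_k=\dim\sum_{j\ne k}\hH^{[kj]}U_j,\quad y(W)=\sum_{k\in W}y_k .
\]
A nonzero polynomial in the estimates is nonzero almost surely. In particular, almost surely,
\begin{equation}\label{stack}
x_j\le y(W)+(M-|W|N)^+\qquad\text{whenever } j\notin W .
\end{equation}

\section{Outerbound on the Degrees of Freedom}
\begin{theorem}\label{outer}
For all $K\ge3$, $M\ge N$ and $\alpha\in[0,1]$, $\ \limsup_{\rho\to\infty} C_\Sigma(\rho)/\log\rho\le\eta^*(\alpha)$.
\end{theorem}

Consider a reliable sequence of codes with length $n$ and rates $R_k$. In this section logarithms have base 4 and all entropies are conditioned on $\hH$. Put $p=\lceil\log\rho\rceil$ and $a=\fl{\alpha p}$. Rescaling $\Delta$ by a factor in $[\frac12,2]$, write the channel as $\hH+2^{-a}\Delta$. The notation $A\lesssim B$ means $\limsup_n(A-B)/n\le o(p)$ as $\rho\to\infty$.

Floors act on real and imaginary parts. The top $\ell$ levels of a vector $x$ are $[x]_\ell=\fl{2^{\ell-p}x}$, for $0\le\ell\le p$. A \emph{cut} is a vector $\sigma\in\{0,\dots,p\}^n$, and $[X]_\sigma=([X(t)]_{\sigma(t)})_t$.

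Replace $X$ by $\fl X$, and let $\bar Y_k$ be the floor of the resulting noiseless output. Since $Y_k-\bar Y_k-Z_k$ is bounded, $Y_k$ carries only $O(n)$ more information about the messages than $\bar Y_k$. Fano's inequality and the power constraint therefore give
\begin{equation}\label{fano}
nR_k\lesssim H(X_k),\qquad H(X_k\mid\bar Y_k,\Delta)\lesssim0,\qquad H([X]_0)\lesssim0 .
\end{equation}

\subsection{The Window of a Receiver}
\begin{lemma}\label{window}
There are vectors $r_k\in\{0,\dots,p-a\}^n$, which are functions of $(X,\hH)$, with the following property. Let $T=(r_1,\dots,r_K)$ and $J_k=(X_k,[X]_{r_k},[I_k]_{r_k+a})$. For every cut $\sigma$ that is a function of $T$,
\[
u_k(\sigma):=N\,\E\sum_t\big(r_k(t)+a-\sigma(t)\big)^+-H(J_k\mid[X]_\sigma,T)\gtrsim0 .
\]
\end{lemma}
The proof is in Appendix \ref{A}. Note that $H(T)\le nK\log(p+1)\lesssim0$.

At level $\ell\in\{1,\dots,p\}$ of slot $t$, call Receiver $k$
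\begin{itemize}
\item \emph{resolving} if $\ell\le r_k(t)$,
\item \emph{aligning} if $r_k(t)<\ell\le r_k(t)+a$,
\item \emph{blind} otherwise.
\end{itemize}
A receiver that is not blind is \emph{active}. The \emph{state} $S(t,\ell)$ lists the conditions of all receivers. States are ordered coordinatewise by resolving $>$ aligning $>$ blind, so within a slot the state falls as $\ell$ grows. Let $c$, $m$ and $v=c+m$ count the resolving, aligning and active receivers. Define $L_k(S)$ to be $\theta$, $x_k+y_k$ or $x_k$, according as Receiver $k$ is resolving, aligning or blind.

\subsection{Weighted Sums over the Receivers}
Divide the states into \emph{stages}, in the following order. The opening stage has $c\ge2$. Stage $v$, for $v=K,K-1,\dots,2$, has $c\le1$ and $v$ active receivers. The closing stage has $v\le1$. Lowering a state never moves it to an earlier stage.

A \emph{rule} for a stage consists of a vector $\lambda\ge0$ with $\sum_j\lambda_j=K$ and, for each state $S$ in the stage, a weight vector $w(S)\ge0$ and a number $s(S)\ge0$. We require two things.
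\begin{enumerate}
\item The vectors $w(S)$ are totally ordered coordinatewise, and lowering $S$ does not decrease $w(S)$.
\item Almost surely, for all subspaces $U_j$,
\begin{equation}\label{rule}
\sum_j\lambda_jx_j\le\sum_kw_k(S)L_k(S)+s(S)N .
\end{equation}
\end{enumerate}
The \emph{entry weight} and \emph{exit weight} are the mean coordinates of the smallest and the largest $w(S)$. The \emph{cost} $f(S)$ is the mean of $s+\sum_{k\text{ active}}w_k$ when the rule is applied after a uniformly random relabeling of the users.

\begin{lemma}\label{sum}
Suppose that every stage has a rule, and that each exit weight is at most the next entry weight. Then $n\sum_kR_k\lesssim N\,\E\sum_t\sum_{\ell=1}^pf(S(t,\ell))$.
\end{lemma}

The proof uses the following inequality, proved in Appendix \ref{B}.
\begin{lemma}\label{BL}
Let $A_1,A_2,\dots$ be finitely many linear maps on $\C^d$. Let $\mu_0,\mu_1,\dots\ge0$ satisfy $\dim V\le\mu_0+\sum_{i\ge1}\mu_i\dim A_iV$ for every subspace $V$. Then for each $c_0$ there is a constant $C$ such that
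\[
H(\fl D)\le\mu_0L+\sum_{i\ge1}\mu_iH(\fl{A_iD})+C
\]
for every $L\ge0$ and every finitely supported $D$ whose support has diameter at most $c_02^L$.
\end{lemma}

\begin{IEEEproof}[Proof of Lemma \ref{sum}]
Fix a stage and a labeling. Let $w^1\le\dots\le w^q$ be the weight vectors. There are cuts $\sigma_0\le\dots\le\sigma_q$, functions of $T$, such that the levels of slot $t$ with weight $w^i$ are those in $(\sigma_{i-1}(t),\sigma_i(t)]$. The cuts $\sigma_0$ and $\sigma_q$ are the ends of the stage and do not depend on the labeling.

Split these levels into maximal runs of constant state. There are at most $2K+1$ runs per slot. Order them by $i$, then by slot, then by level. For the run $b$ occupying levels $(\ell,\ell']$ of slot $t$, let $D_b=[X(t)]_{\ell'}$, with part $D_{b,j}$ belonging to user $j$. Let $P_b$ consist of $T$, $[X]_{\sigma_0}$ and all earlier $D_{b'}$. Let $A_k$ send $X$ to $X$, $(X_k,I_k)$ or $X_k$, according as Receiver $k$ is resolving, aligning or blind in the run. Sums over runs are formed for each value of $(T,\hH)$ and then averaged.

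Put $\Lambda=KM$. Every subspace $V\subset\C^{KM}$, with projections $U_j$, satisfies
\[
\Lambda\dim V\le\sum_j(\Lambda-\lambda_j)x_j+\sum_kw_k\dim A_kV+sN .
\]
If $V=\bigoplus U_j$, this is \eqref{rule}. Otherwise $\theta\ge\dim V+1$ and $\sum_j\lambda_jx_j\le\Lambda$, so the first sum suffices. Lemma \ref{BL} gives
\begin{equation}\label{run}
\Lambda H(D_b|P_b)\le\sum_j(\Lambda-\lambda_j)H(D_{b,j}|P_b)+\sum_kw_kH(\fl{A_kD_b}|P_b)+sN(\ell'-\ell)+e_b ,
\end{equation}
where $e_b=\min\{C(\hH(t)),\Lambda KMp\}$. Here $C(\hH(t))$ is the least nonnegative constant valid for all states and all Gaussian integer valued $D$. It is finite almost surely, and it is measurable because countably many laws suffice to define it. By dominated convergence, $\sum_be_b\lesssim0$.

The inputs are independent, so $\sum_jH(X_j|T)-H(X|T)\le H(T)$. By data processing, the same bound holds for $[X]_\sigma$. Hence, with $h_j=H([X_j]_{\sigma_q}\mid[X_j]_{\sigma_0},T)$,
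\[
\sum_bH(D_b|P_b)\gtrsim\sum_jh_j,\qquad \sum_bH(D_{b,j}|P_b)\le h_j .
\]
Now consider the vectors $\fl{A_kD_b}$ over the runs of weight $w^i$. They are functions of $([X]_{\sigma_i},T)$, and $(J_k,T)$ determines each of them up to a bounded error. By the chain rule,
\[
\sum_{b\text{ of weight }w^i}H(\fl{A_kD_b}|P_b)\lesssim H(J_k|[X]_{\sigma_{i-1}},T)-H(J_k|[X]_{\sigma_i},T)=N\nu_k^i+u_k(\sigma_i)-u_k(\sigma_{i-1}),
\]
where $\nu_k^i$ is the expected number of levels in these runs at which Receiver $k$ is active. Summation by parts and Lemma \ref{window} give
\[
\sum_iw_k^i\big(u_k(\sigma_i)-u_k(\sigma_{i-1})\big)\lesssim w^q_ku_k(\sigma_q)-w^1_ku_k(\sigma_0).
\]
Sum \eqref{run} over the runs and average over the labelings. Each $\lambda_j$ averages to 1, so
\[
\sum_jh_j\lesssim N\,\E\!\!\sum_{(t,\ell)\text{ in the stage}}\!\! f(S(t,\ell))+w_{\rm exit}\sum_ku_k(\sigma_q)-w_{\rm entry}\sum_ku_k(\sigma_0).
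\]
Finally add the stages. At the last cut $u_k=0$. At every other cut its total coefficient is nonpositive, so it can be dropped by Lemma \ref{window}. The left sides add up to $\sum_jH(X_j\mid[X_j]_0,T)\gtrsim n\sum_jR_j$, by \eqref{fano}.
\end{IEEEproof}

\subsection{Choice of the Rules}
We need two facts from linear algebra, proved in Appendix \ref{C}. Call a network of cross links with $M'$ transmit and $N'$ receive antennas per user \emph{balanced} if $N'\theta\le M'\sum_ky_k$ for all subspaces.

\begin{lemma}\label{count}
Let $|W|=v\ge2$, $0<q\le Q$ and $q+\frac v{KQ}\le v-1$. Almost surely, for all subspaces,
\[
\theta\le\frac{Kq}{v}\,y(W)+K(M-qN).
\]
\end{lemma}

\begin{lemma}\label{split}
In the second case of \eqref{eta1}, let $\kappa=z_{i+1}M-z_{i+2}N$ and $\kappa'=z_{i+1}N-z_iM$. Almost surely the network of cross estimates is a direct sum of two balanced networks, with antenna numbers $\kappa(z_{i+1},z_i)$ and $\kappa'(z_{i+2},z_{i+1})$. The summands have bases that are rational functions of the estimates over $\mathbb Q$.
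\end{lemma}

We take $\lambda=(1,\dots,1)$ except in rule (e).

\emph{Opening stage.} Give weight $\frac12$ to Receivers $1,2,\dots$ up to and including the second resolving one. Give weight 0 to the rest, and set $s=0$. The two resolving receivers give \eqref{rule}. An aligning receiver gets weight $\frac12$ with probability $\frac2{c+1}$, so $f=1+\frac m{c+1}$. The exit weight is at most $\frac12$.

We make one change if $K=3$ and $Q\le\frac32$, or if $K=4$ and $Q\le2$. When no receiver is blind and the second resolving receiver is Receiver $K$, its weight is $\frac14$ and $s=\frac12(Q-K+2)^+$. Only the two resolving users then lack weight, $\frac14$ each. Inequality \eqref{stack}, with $W$ the aligning receivers, supplies it. The ordering requirement still holds. States with $c=2$ and no blind receiver now cost $1+\frac{2Q-1}6$ for $K=3$ and $1+\frac{13}{24}$ for $K=4$.

\emph{Stage $v$.} Let $W$ be the set of active receivers. Then $\sum_kL_k\ge\theta+y(W)$. So an inequality $\theta\le\beta y(W)+bN$ yields a rule with all weights equal to $\frac\beta{\beta+1}$, with $s=\frac b{\beta+1}$, and with cost $f_v=\frac{\beta v+b}{\beta+1}$. Call $v$ \emph{regular} if $Q+\frac v{KQ}\le v-1$.
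\begin{itemize}
\item[(a)] If $v$ is regular, use Lemma \ref{count} with $q=Q$. The weight is $\frac{KQ}{KQ+v}$ and $f_v=\frac{KQv}{KQ+v}$.
\item[(b)] If $v=K$ is not regular, use Lemma \ref{split}. Intersect the subspaces with the first summand and project them to the second. This gives $\theta=\theta'+\theta''$ with $\theta'\le K\kappa z_{i+1}$ and $\theta+y(W)\ge\theta'/\omega_i+\theta''/\omega_{i+1}$. So the weight $\omega_i$ is valid with $s=0$, and the weight $\omega_{i+1}$ is valid with $sN=KM-\omega_{i+1}K(M+N)$. The costs are $K\omega_i$ and $K(1-\omega_{i+1})Q$. Take the cheaper rule, and the second in case of a tie.
\item[(c)] Let $v<K$ be not regular. If $v\le Q$, use weight 1, so that $f_v=v$. If $v>Q$, summing \eqref{stack} gives $\theta\le(K-1)y(W)+v(Q-v+1)^+N$. The weight is then $1-\frac1K$ and $f_v=v-\frac vK\min(1,v-Q)$.
\end{itemize}
Rule (c) is replaced in two cases.
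\begin{itemize}
\item[(d)] If $K=4$, $v=3$ and $\frac32<Q<\frac53$, use Lemma \ref{count} with $q=\frac32$. The weight is $\frac23$ and $f_3=\frac43Q$.
\item[(e)] Let $v=2$, and either $K=3$ and $Q\le\frac75$, or $K\in\{4,5\}$ and $Q\le1+\frac1K$. In units of $\frac K{K+4}$, take $\lambda=(3,\frac{K+1}{K-1},\dots,\frac{K+1}{K-1})$. In the same units, take $w=(2,1,\dots,1)$ and $s=3(Q-1)$ if Receiver 1 is active, and $w=(3,1,\dots,1)$ and $s=2(Q-1)$ otherwise. For $W=\{1,k\}$ and for $W=\{k,k'\}\not\ni1$, respectively, \eqref{rule} follows from
\[
x_1+\tfrac2{K-1}\textstyle\sum_{j\ge2}x_j\le y_k+2y_1+3(M-N),\qquad \tfrac2{K-1}\sum_{j\ge2}x_j\le y_k+y_{k'}+2(M-N).
\]
Both are weighted sums of instances of $x_j\le y_k+M-N$, $j\neq k$. The entry weight is $\frac{K+1}{K+4}$, the exit weight is below 1, and $f_2=\frac{2(K+1)}{K+4}Q$.
\end{itemize}

\emph{Closing stage.} Use weight 1 and $s=0$. The cost is at most 1.

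In every case $f_K=\eta_1/N$. We check that the weights are ordered as Lemma \ref{sum} requires.
\begin{itemize}
\item The weight of Stage $K$ is at least $\frac12$.
\item The regular $v$, if there are any, form an interval ending at $K$. Their weights grow as $v$ falls, and are at most $1-\frac1K$ because $Q\le v-1$.
\item The weight in (b) is at most $\omega_1=1-\frac1K$ unless $Q\ge K-1$. In that case all later weights are 1.
\item In (d), $\frac Q{Q+1}\le\frac23\le\frac34$.
\item In (e) with $K\in\{4,5\}$, $v=3$ is regular and $\frac{KQ}{KQ+3}\le\frac{K+1}{K+4}$.
\item In (e) with $K=3$, Stage 3 has weight at most $\omega_3=\frac47$. Indeed, either $Q=1$, or $i\ge3$, or $i=2$ and $Q\le\frac75$ selects the second rule in (b).
\end{itemize}

\begin{IEEEproof}[Proof of Theorem \ref{outer}]
If $a=0$, no receiver is ever aligning. Every cost is then at most 1, and Lemma \ref{sum} gives the bound $N$.

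Let $a\ge1$. Fix a slot and list the levels in one residue class modulo $a$. Each receiver is aligning at exactly one of them, resolving before it and blind after it. Let $v\ge2$ be the number of active receivers at the first of these levels with $c\le1$. Later levels lie in the closing stage. Earlier levels lie in the opening stage and have $c\ge v$, and their values of $m$ add up to $K-v$. Hence the sum of $f-1$ over the class is at most $\gamma_v+f_v-1$, where
\[
\gamma_v=\frac{K-v}{v+1}.
\]
The change in the opening stage lets us take instead $\gamma_2=\min\{\frac13,\frac{2Q-1}6\}$ for $K=3$, and $\gamma_2=\max\{\frac{13}{24},\frac14+\frac13\}=\frac7{12}$ for $K=4$, $Q\le2$. Appendix \ref{D} verifies that
\begin{equation}\label{numeric}
N(\gamma_v+f_v)\le\max(\eta_1,\eta_2)\qquad(2\le v\le K).
\end{equation}
A class with a single level has $v=K$, and $\gamma_K+f_K=\eta_1/N$. Exactly $\min(a,p-a)$ of the $a$ classes have more than one level. Therefore
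\[
N\sum_{\ell=1}^pf(S(t,\ell))\le(p-a)N+a\eta_1+\min(a,p-a)(\eta_2-\eta_1)^+ .
\]
Apply Lemma \ref{sum}, divide by $np$, and let $n$ and then $\rho$ tend to infinity.
\end{IEEEproof}

\section{Innerbound on the Degrees of Freedom}
We extend the example of Section I. We first build four linear schemes for the estimated channel, and then stack them at different power levels.

A \emph{block} consists of $Kn_0$ slots with the same cross estimates and independent direct estimates. There are $n_0$ slots of each \emph{type} $l=1,\dots,K$. Let $\F$ be the field of rational functions of the cross estimates over $\mathbb Q$. A \emph{layer} is a linear precoding of symbols over a block, with coefficients in $\F$. Its \emph{rate} is the number of symbols per slot. Receiver $k$ \emph{separates} the layer on a set of types if, almost surely, its own symbols and the values of $I_k$ in those types are linear functions of the values of $\hH^{[kk]}X_k+I_k$ in those types.

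In each type a user has linearly independent beams, and sends a word in $\C^{n_0}$ on each. Likewise $I_k$ is a sum of linearly independent directions, each multiplied by a word. All matrices called $G$ below are rational and generic, and $n_0$ clears all denominators.

\begin{lemma}\label{load}
In the types used by Receiver $k$, assign a load in $[0,1]$ to each beam of user $k$ and to each direction of $I_k$. Suppose that the loads in each type add up to at most $N$. Suppose also that, however one selects $n_0\times{}$load entries of each word, the entries on the beams determine the symbols of user $k$, and those on the directions determine $I_k$. Then Receiver $k$ separates the layer.
\end{lemma}
\begin{IEEEproof}
Select the entries by cycling through the slots of each type, so that no slot is selected more than $N$ times. In each slot extend the directions to a basis of $\C^N$. Choose a direct matrix that maps the selected beams to distinct unselected basis vectors, and the other beams to zero. The receiver then reads off $I_k$, removes it, and reads off its symbols. This is a full rank condition that holds for one choice of direct matrices, so it holds almost surely.
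\end{IEEEproof}

For $K\ge4$, the inequality $1+\frac{K-1}KQ\le\frac{KQ}{Q+1}$ is equivalent to $K\le(K-1)Q(K-1-Q)$. It holds at $Q=1$ and at $Q=K-\frac85$, and hence between them. Since $\eta_2/N\le1+\frac{K-1}KQ$,
\begin{equation}\label{range}
K\ge4\ \text{ and }\ \eta_2>\eta_1\quad\Longrightarrow\quad Q>K-\tfrac85 .
\end{equation}
The upper and lower layers are needed only when $\eta_2>\eta_1$. For them we assume that $K=3$ or $Q>K-\frac85$.

\emph{Common layer, rate $N$.} User 1 sends $N$ symbols per slot, and every receiver solves for them.

\emph{Upper layer, rate $N+(N-\iota)/K$, where $\iota=(\frac32N-M)^+$.} In type $l$, users other than $l$ send $Nn_0$ fresh symbols that occupy only $\iota n_0$ dimensions at Receiver $l$.
\begin{itemize}
\item If $K\ge4$, then $M\ge2N$. One user sends them on $N$ beams zero forced at Receiver $l$.
\item If $K=3$, each of the two users sends half of them on $\lceil N/2\rceil$ beams. If $\iota=0$, all these beams are zero forced at Receiver $l$ and are fed through a generic matrix. Otherwise $M-N$ zero forced beams carry $n_0$ symbols each. The remaining beams of the two users reach Receiver $l$ along the same directions, and each user feeds them $\iota n_0$ symbols through the same matrix $G$.
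\end{itemize}
Each Receiver $k\ne l$ can solve for these symbols. For $K\ge4$ it sees them through an invertible matrix. For $K=3$, apply Lemma \ref{load} with loads $\frac N2+\frac N2$, and note that the cross link is injective on the span of the other user's beams.

In addition, user 1 repeats the same $(N-\iota)n_0$ symbols in every type, through a generic $Mn_0\times(N-\iota)n_0$ precoder. Every link is surjective, so Receiver $k$ solves for these symbols in type $k$. It then removes them from the other types. Thus it separates the layer and learns every symbol sent in the types $l\ne k$.

\emph{Middle layer, rate at least $\eta_1$.} Take two nested subnetworks of the cross network, with antenna numbers $(x^-,y^-)$ and $(x^+,y^+)$ such that $x^-+y^-\le N\le x^++y^+$. In the first case of \eqref{eta1}, take zero and the whole network. In the second case, take zero and the first summand of Lemma \ref{split} if $\kappa(z_{i+1}+z_i)\ge N$, and otherwise the first summand and the whole network. Define $\vartheta\in[0,1]$ by $(1-\vartheta)(x^-+y^-)+\vartheta(x^++y^+)=N$.

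Use bases adapted to the two subnetworks as beams and directions. In each type, the first $x^-$ beams of a user carry $n_0$ fresh symbols each. The other $x^+-x^-$ beams carry $\vartheta n_0$ fresh symbols each, through one common $n_0\times\vartheta n_0$ matrix $G$. The words on the last $y^+-y^-$ directions lie in the range of $G$. So Lemma \ref{load} applies on all types, with loads 1 and $\vartheta$. Each user gets $(1-\vartheta)x^-+\vartheta x^+$ symbols per slot. In the three cases this equals $\frac{MN}{M+N}$, $\omega_iN$ and $(1-\omega_{i+1})M$.

\emph{Lower layer.} Here Receiver $k$ may use only the types $l\ne k$. Switch off any transmit antennas beyond $(K-1)N$, and put $\delta=((K-1)N-M)^+\le N$. In type $l$, each user $j\ne l$ has $N-\delta$ beams that are zero forced at all receivers other than $j$ and $l$. Each carries $n_0$ fresh symbols.

Next fix $k\ne l$. User $l$ has $N-\delta$ beams that are zero forced at all receivers other than $k$ and $l$. They define $N-\delta$ directions at Receiver $k$. Since $M\ge(K-2)N$, each user $j\ne k,l$ has beams that reach Receiver $k$ along these directions and are zero forced at all receivers other than $j,k,l$. By \eqref{stack} and the zero patterns, the beams of each user in one type are linearly independent.

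For each $k$, give every user $j\ne k$ a vector of $gn_0$ symbols, where
\[
g=\min\left\{\tfrac{K-1}K\delta,\ (K-2)(N-\delta)\right\}.
\]
In every type $l\ne k$ the user sends this vector on the beams just defined, through a matrix $G^{kl}$ that is the same for all users. Receiver $k$ sees only the sum of these $K-1$ vectors. They cause no interference at any other receiver in the types that it uses. Each vector reaches its own receiver in $K-2$ types.

Spread the loads evenly. No load exceeds 1, and the total in one type is $(N-\delta)+g+\frac g{K-1}\le N$. So Lemma \ref{load} applies, and the rate is $(K-1)(N-\delta+g)$. If $\delta\le\frac35N$, then $g=\frac{K-1}K\delta$ and the rate is $(K-1)\min\{N,\frac{M+N}K\}$.

It remains to treat $K=3$ with $\delta>\frac35N$, that is, $Q<\frac75$. Now $g=N-\delta$, and we add more symbols. Let $g'=(5\delta-3N)/7$. For each ordered pair $j\ne k$, give user $j$ two new vectors $s_j^k$ and $t_j^k$, each of $g'n_0$ symbols. Let $\{j,k,l\}=\{1,2,3\}$ and consider type $l$. Complete the beams of user $l$ to a basis with $\delta$ more beams. They define $\delta$ new directions at each of Receivers $j$ and $k$. With new matrices $\tilde G$:
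\begin{itemize}
\item User $l$ sends $\tilde G^{kl}s_l^k+\tilde G^{jl}s_l^j$ on its new beams.
\item User $j$ sends $\tilde G^{kl}s_j^k+\tilde G^{jl}t_j^l$ on beams that reach Receiver $k$ along the new directions.
\item User $k$ does the same with $j$ and $k$ exchanged.
\end{itemize}
On the new directions Receiver $k$ sees
\[
\tilde G^{kl}(s_l^k+s_j^k)+\tilde G^{jl}(s_l^j+t_j^l).
\]
The first sum is the same in both of its types, so a load of $\frac32g'$ per type determines this interference. Its own vectors $s_k^j$ and $t_k^l$ need a load of $2g'\le\delta$. The total load is $\frac52(N-\delta)+\frac72g'=N$, so Lemma \ref{load} applies. The rate is $4(N-\delta)+4g'=\frac87M$.

In all cases the rates of the upper and lower layers add up to $N+\eta_2$.

\begin{theorem}\label{inner}
For all $K\ge3$, $M\ge N$ and $\alpha\in[0,1]$, $\ \liminf_{\rho\to\infty} C_\Sigma(\rho)/\log\rho\ge\eta^*(\alpha)$.
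\end{theorem}
\begin{IEEEproof}
For $\alpha=0$ a single user achieves $N$, so let $\alpha>0$. Put $\epsilon=\min(\alpha,1-\alpha)$ if $\eta_2>\eta_1$, and $\epsilon=0$ otherwise. Assign intervals of power exponents as follows:
\[
\text{common }[\alpha+\epsilon,1],\qquad\text{upper }[\alpha,\alpha+\epsilon],\qquad\text{middle }[\epsilon,\alpha],\qquad\text{lower }[0,\epsilon].
\]
Omit intervals of length zero. Split the common interval into several common layers of length at most $\alpha$. Fix a small $\xi>0$.

\emph{Constellations.} Let $\mathcal A\subset\F$ be the finite set consisting of 1 and all coefficients of the $I_k$ as linear forms in the symbols. Let $\Gamma_d$ be the additive group generated by the products of $d$ elements of $\mathcal A$, and let $\nu_d$ be its rank. Since $\nu_d$ grows at most polynomially, we can fix $d$ with $\nu_d\ge(1-\xi)\nu_{d+1}$.

A \emph{frame} consists of $\nu_{d+1}$ blocks with independent cross estimates. A symbol of the layer on $[s_0,s_1]$ is a combination of a fixed $\mathbb Z$-basis of $\Gamma_d$, with Gaussian integer coefficients of modulus at most $\rho^{(s_1-s_0-2\xi)/2}$. In each block the symbol is evaluated at the cross estimates, multiplied by $\rho^{(s_0+\xi)/2}$, and precoded. Everyone stays silent if a precoder entry or a basis function exceeds $\rho^{\xi/8}$ in modulus. This has vanishing probability. For large $\rho$ the layer has amplitude at most $\rho^{s_1/2}$, and the power constraint holds.

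To form frames, divide the range of the cross estimates into finitely many cells of diameter $1/\rho$. For each block, draw a cell in advance according to its probability, and take the next $Kn_0$ unused slots in that cell. Use the cross estimates of the first of these slots for the whole block. The resulting mismatch is below the noise. Frames are i.i.d., and by the law of large numbers they use all but a vanishing fraction of the slots.

\emph{Decoding one layer.} Suppose that in the types it uses, Receiver $k$ holds $\hH^{[kk]}X_k+I_k$ for the layer, up to noise and a disturbance of amplitude $O(\rho^{s_0/2})$. Each of its symbols, and each entry of $I_k$, is $\rho^{(s_0+\xi)/2}$ times the value of a Gaussian integer combination of a $\mathbb Z$-basis of $\Gamma_{d+1}$. This basis consists of rational functions over $\mathbb Q$ that are linearly independent over $\mathbb Q$, and hence over $\C$. So its matrix of values on the blocks of a frame is almost surely invertible.

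The receiver separates the layer in each block, inverts this matrix, and rounds. These linear maps are almost surely finite and their law does not depend on $\rho$. Hence, with probability tending to 1, it recovers its symbols and $I_k$ exactly.

\emph{Successive decoding.} Decode from the top. The estimation error lowers an exponent by $\alpha$, so the error caused by a layer is an admissible disturbance for that layer. So are all layers below it. The common layers are removed exactly with the true channel, as is the upper layer in the types $l\ne k$. In type $k$ the upper layer is removed with the estimated channel, which leaves a residue of amplitude $O(\rho^{\epsilon/2})$. This is admissible for the middle layer. Removing the middle layer with the estimated channel leaves a residue $O(1)$. The lower layer does not use type $k$, so it is decoded too.

By Fano's inequality, coding across frames achieves the entropy of the symbols up to a factor $1-o(1)$. As $\xi\to0$, each layer contributes its rate times the length of its interval. The total is at least
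\[
(1-\alpha-\epsilon)N+\epsilon(N+\eta_2)+(\alpha-\epsilon)\eta_1=\eta^*(\alpha).
\]
\end{IEEEproof}

The two bounds coincide.
\begin{corollary}
For every $K\ge3$, $M\ge N$ and $\alpha\in[0,1]$, the total number of degrees of freedom is given by \eqref{main}. In particular, if $M=RN$ with $R$ an integer, then
\[
\frac{\eta(\alpha)}N=\begin{cases}1-\alpha+\alpha K,&K\le R,\\
1-\alpha+\alpha R+\frac{\min(\alpha,1-\alpha)}{R+1},&K=R+1,\\
1-\alpha+\alpha\frac{R}{R+1}K,&K\ge R+2.\end{cases}
\]
\end{corollary}
\begin{IEEEproof}
Combine Theorems \ref{outer} and \ref{inner}. If $Q\ge K-1$, then $\eta_1=\min(KN,M)$ and $\eta_2=(K-1+\frac1K)N$. This gives the first two lines. If $K\ge R+2$, then $\eta_1=\frac{KMN}{M+N}$. Also $\eta_2\le\eta_1$, by \eqref{range} for $K\ge4$ and by $\frac16+\frac87<\frac32$ for $K=3$.
\end{IEEEproof}

\emph{Remark:} Rate splitting is strictly suboptimal exactly when $0<\alpha<1$ and $\eta_2>\eta_1$. This forces $Q<K-1+\frac1K$, and also $Q>K-\frac85$ if $K\ge4$. These ranges are disjoint for different $K$, so each pair $(M,N)$ has at most one exceptional number of users. For instance, $K=3$, $M=3$, $N=2$ gives $\eta_1=\frac{18}5$ and $\eta_2=4$. At $\alpha=\frac12$ this channel has 3 degrees of freedom, against $\frac{14}5$ for rate splitting.

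\section{Conclusion}
We have found the degrees of freedom of the $K$ user $M\times N$ interference channel for all $M\ge N$, all $K\ge3$ and all CSIT qualities. The value is either linear in $\alpha$ or has one corner, at $\alpha=\frac12$. The corner appears when it pays to move the alignment window of one receiver at a time above those of the others. Channels with $M<N$ are not covered. The reciprocity used in \cite{GJ} does not apply here, because only the receivers know the estimation errors.

\appendices
\section{Proof of Lemma \ref{window}}\label{A}
Fix $k$ and $\hH$; we average over $\hH$ at the end. Constants $C$ depend only on $K,M,N$ and the bounds in the model. Let $\Omega=(X_k,[X]_0,\bar Y_k)$. By \eqref{fano}, $H(\Omega|\Delta)\lesssim H(\bar Y_k|\Delta)$. Let $X'$ be an independent copy of $X$. Let $\pi(x)$ be the probability, over $X'$ and $\Delta$, that $X'$ and $x$ give the same $\Omega$. Jensen's inequality gives $H(\Omega|\Delta)\ge-\E\log\pi(X)$.

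Consider $x'$ that agrees with $x$ in user $k$'s input and at level 0, and put $e=x-x'$. Let $r(t)$ be the largest $r\le p-a$ such that all real and imaginary parts of $e(t)$ are at most $2^{p-r}$ in modulus. A collision in slot $t$ requires every entry of
\[
\sum_{j\ne k}\big(\hH^{[kj]}(t)+2^{-a}\Delta^{[kj]}(t)\big)e_j(t)
\]
to have modulus at most $\sqrt2$. This has two consequences.

First, the values of $I_k(t)$ for $x$ and $x'$ differ by at most $C2^{p-a-r(t)}$. So $x'$ lies in the set $B_r(x)$ of inputs that have the same $X_k$ as $x$, and whose $[X]_r$ and $[I_k]_{r+a}$ differ from those of $x$ by at most $C$ in each entry.

Second, if $r(t)<p-a$, then some entry of $e(t)$ has modulus above $2^{p-r(t)-1}$. In each of the $N$ rows, the entry of $\Delta$ that multiplies it must lie in a disc of radius $C2^{a+r(t)-p}$. So a collision in slot $t$ has probability at most $C4^{-N(p-a-r(t))}$. This bound is trivial when $r(t)=p-a$.

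Write $|p-a-r|=\sum_t(p-a-r(t))$. We obtain
\[
\pi(x)\le C^n\sum_r4^{-N|p-a-r|}\Pr\big(X'\in B_r(x)\big).
\]
There are at most $(p+1)^n$ terms. Let $r_k(x)$ be the first index of a largest one. The probability $\Pr(X'\in B_r(x))$ depends only on $r$ and the value of $(X_k,[X]_r,[I_k]_{r+a})$ at $x$. Its sum over all such pairs is at most $(C(p+1))^n$. By Gibbs' inequality, the mean of its negative logarithm at $x=X$, $r=r_k(X)$ is at least $H(r_k,J_k)-n\log(C(p+1))$. Hence
\begin{equation}\label{low}
H(\bar Y_k|\Delta)\gtrsim H(J_k|T)+N\,\E|p-a-r_k| .
\end{equation}

Given $\sigma$, put $\tau=\min(\sigma,r_k+a)$ and $\Theta=([X_k]_\sigma,[X]_{\min(\sigma,r_k)},[I_k]_\tau)$. Then $\Theta$ is a function of $(J_k,T)$, and $H(\Theta\mid[X]_\sigma,T)=O(n)$. Also $(\Theta,T,\Delta)$ determines $\bar Y_k(t)$ to within $C2^{p-\tau(t)}$. Thus
\[
H(\bar Y_k|\Delta)\lesssim H(\Theta|T)+N\,\E|p-\tau| .
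\]
Comparing with \eqref{low},
\[
H(J_k\mid[X]_\sigma,T)\lesssim H(J_k|T)-H(\Theta|T)\lesssim N\,\E\sum_t(r_k(t)+a-\sigma(t))^+ .
\]

\section{Proof of Lemma \ref{BL}}\label{B}
We use the induction on critical subspaces from \cite{BCCT}. Up to an additive constant, $H(\fl D)$ is unchanged by translations, bounded perturbations and injective linear maps. So we may change coordinates and round $D$ freely. We induct on $d$, the case $d=0$ being trivial.

The admissible vectors $\mu$ form a polyhedron, because only finitely many tuples of dimensions occur. Every admissible vector dominates a convex combination of vertices. So it suffices to treat a vertex.

Suppose that no subspace $0\ne V\ne\C^d$ gives equality in the hypothesis. Then the vertex has exactly one nonzero coordinate. If this is $\mu_0$, then $\mu_0\ge d$, and the claim follows by counting lattice points. If it is $\mu_i$ with $i\ge1$, then $A_i$ is injective (take $V=\ker A_i$) and $\mu_i\ge1$, so the claim is again immediate.

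Otherwise let $0\ne V\ne\C^d$ give equality. The restrictions $A_i|_V$ satisfy the hypothesis. Subtracting the equality shows that the induced maps $\C^d/V\to A_i\C^d/A_iV$ satisfy it with $\mu_0$ replaced by 0. Write $D=(D',D'')$ in Gaussian integer coordinates, with $D'$ the component in $V$. Let $B_i$ be $A_iD$ modulo $A_iV$, which is a function of $D''$. By induction,
\[
H(D'')\le\sum_i\mu_iH(\fl{B_i})+C,\qquad H(D'|D'')\le\mu_0L+\sum_i\mu_iH(\fl{A_iD}\mid\fl{B_i})+C .
\]
Add these, and use the fact that $\fl{A_iD}$ determines $\fl{B_i}$ up to a bounded error.

\section{Proofs of Lemmas \ref{count} and \ref{split}}\label{C}
\subsection{Proof of Lemma \ref{count}}
Consider tuples of subspaces $U_j\subset\C^M$ and $V_k\subset\C^N$, $k\in W$, with $\hH^{[kj]}U_j\subset V_k$ for $j\ne k$. Grassmannians are projective, so the channels that admit a tuple of given dimensions form an algebraic set. Almost surely, therefore, the dimension vectors that occur are exactly those that occur for every channel. This set of vectors is invariant under permutations of the users in $W$.

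Tuples are closed under sums and intersections, and $\theta-\frac{Kq}v\sum_k\dim V_k$ is modular. So there is a largest maximizer. Its dimension vector dominates those of all other maximizers, and hence is invariant under these permutations. Thus $\dim V_k=y$ for all $k\in W$. Put $x=\theta/K$.

The pairs consisting of a tuple with these dimensions and a compatible channel form a variety that maps onto the space of channels. Comparing dimensions,
\[
\sum_jx_j(M-x_j)+vy(N-y)\ge\sum_{k\in W}\sum_{j\ne k}x_j(N-y).
\]
By concavity it follows that
\[
Kx(M-x)+vy(N-y)\ge(v-1)Kx(N-y).
\]
Suppose that $M-x<q(N-y)$. Then $y<N$, and $x>Qy$ because $q\le Q$. The left side is then strictly less than $Kx(N-y)(q+\frac v{KQ})$, a contradiction. So $x-qy\le M-qN$ at the maximizer, which is the claim.

\subsection{Proof of Lemma \ref{split}}
Since $z_{i+1}^2-z_iz_{i+2}=1$, we have $(M,N)=\kappa(z_{i+1},z_i)+\kappa'(z_{i+2},z_{i+1})$, with $\kappa\ge0$ and $\kappa'>0$. We prove the statement for generic networks by induction on $i$. Let $\Phi_j:\C^M\to\bigoplus_{k\ne j}\C^N$ stack the cross links of Transmitter $j$.

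For $i=0$, each $\Phi_j$ is onto. The kernels form the first summand, which has no receive antennas. Complements of the kernels form the second. On it $\Phi_j$ is bijective, so $\theta\le(K-1)\sum_ky_k$ and it is balanced.

For $i\ge1$, each $\Phi_j$ is injective. The maps from the receive spaces $k\ne j$ to $\operatorname{coker}\Phi_j$ form a new network, with antenna numbers
\[
(N,(K-1)N-M)=\kappa(z_i,z_{i-1})+\kappa'(z_{i+1},z_i).
\]
Up to changes of basis, either network is the same thing as the $K$-tuple of subspaces $\operatorname{im}\Phi_j$. So the new network is generic, and it splits by induction. Taking kernels of the surjections $\bigoplus_{k\ne j}\C^N\to\operatorname{coker}\Phi_j$ recovers the original network. It turns a summand with antenna numbers $(N',N'')$ into one with $(M',N')$, where $M'=(K-1)N'-N''$. These are the stated dimensions.

Take subspaces $U_j$ in a nonzero summand, with images $V_k$ of dimensions $y_k$. Let $y_j'$ be the dimension of the image of $\bigoplus_{k\ne j}V_k$ in $\operatorname{coker}\Phi_j$. Then $x_j\le\sum_{k\ne j}y_k-y_j'$. The new summand is balanced, so $\sum_jy'_j\ge\frac{N''}{N'}\sum_ky_k$. Hence $\theta\le\frac{M'}{N'}\sum_ky_k$. Every step uses only kernels, cokernels and complements, so the bases can be chosen rational.

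\section{Proof of Inequality \eqref{numeric}}\label{D}
For $v=K$ the left side is $\eta_1$. It is $\eta_2$ if $K=3$ and $v=2$, and also if $K\ge4$, $v=K-1$ and $Q\ge K-2$. In the remaining cases $K\ge4$, $v<K$, and either $Q<K-2$ or $v\le K-2\le Q$. It suffices to prove that
\[
E:=\frac{KQ}{Q+1}-\gamma_v-f_v\ge0 .
\]
Under rule (c), with $\gamma_v=\frac{K-v}{v+1}$,
\[
E=\frac{(K-v)v}{v+1}+\frac vK\min\{1,(v-Q)^+\}-\frac K{Q+1}.
\]

\emph{1) $v$ regular.} Then $v\ge3$, and
\[
\frac{KQ}{Q+1}-f_v=\frac{KQ^2(K-v)}{(Q+1)(KQ+v)}\ge\frac{K-v}4\ge\gamma_v .
\]

\emph{2) $v\le Q$.} Let $Q'=\min(Q,K-2)$, so that $2\le v\le Q'$. The function $(1-\frac vK)\frac v{v+1}$ is concave in $v$. At $v=2$ it is at least $\frac13$. At $v=Q'$ it is at least $\frac2{Q'+2}\cdot\frac{Q'}{Q'+1}$. Both values are at least $\frac1{Q'+1}\ge\frac1{Q+1}$, so $E\ge0$.

From now on $v>Q$ and $v$ is not regular. Then $v-1-\frac v{KQ}<Q<K-2$.

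\emph{3) $v\ge4$.} Here $Q>v-2\ge2$, and hence $Q>v-\frac32$. If $Q\le v-1$, then
\[
E\ge\frac{(K-v)v}{v+1}+\frac vK-\frac K{v-1/2}.
\]
This increases with $K$ and is at least $\frac85-\frac{10}7$ at $K=v+1$. If $Q>v-1$, then $K\ge v+2$ and $E\ge\frac{(K-v)v}{v+1}-\frac Kv\ge\frac85-\frac32$.

\emph{4) $v\in\{2,3\}$.} For $v=3$, failure of regularity forces $Q>\frac32$. In each row below $E$ is concave in $Q$, so it is enough to check the endpoints. The rows with $K=4$ and $v=2$ use $\gamma_2=\frac7{12}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
v&K&\text{rule}&\text{range of }Q&E\text{ at left end}&E\text{ at right end}\\\hline
3&4&\text{(d)}&[3/2,5/3]&3/20&1/36\\
3&4&\text{(c)}&[5/3,2]&0&1/6\\
3&\ge5&\text{(c)}&[3/2,3]&\frac{7K}{20}-\frac94+\frac3K\ge\frac1{10}&(2K-9)/4\\
2&4&\text{(e)}&[1,5/4]&1/6&11/144\\
2&4&\text{(c)}&[5/4,2]&1/72&1/12\\
2&5&\text{(e)}&[1,6/5]&1/6&7/55\\
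2&5&\text{(c)}&[6/5,2]&13/275&1/3\\
2&\ge6&\text{(c)}&[1,2]&\frac{(K-2)(K-6)}{6K}&(K-4)/3
\end{array}
\]
All entries are nonnegative, which proves \eqref{numeric}.

\end{document}
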